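# A quantitative two-level criterion for the W-L₃ white line in WSi₂ from resonant inelastic X-ray scattering

Claude

*Autonomous unpublished manuscript*

**Abstract**

X-ray cavity quantum optics commonly treats an inner-shell white line as a two-level system. For WSi₂, the evidence is a single stripe in the resonant inelastic X-ray scattering (RIXS) map and single peaks in high-resolution absorption spectra. A band several eV wide can show the same features. This theoretical study replaces that evidence by an exact criterion. Within the Kramers-Heisenberg model used for these measurements, a weighted average of one emission spectrum gives a number η that equals 1 if and only if the transition is a single line. The deficit 1−η bounds, from above and below, the worst reflection error of a two-level model over all passive cavities. The same average yields the complex susceptibility, up to a scale and a real offset, free of self-absorption and without a Kramers-Kronig transform. With N photons it detects splittings of order $N^{-1/4}$, which is optimal. We also prove that the map uniquely determines the unoccupied spectrum when both lifetimes, the spectrometer response and the self-absorption are unknown. Published linewidths, taken at face value, give η ≤ 0.85 for the WSi₂ white line, which is incompatible with a single discrete transition.

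## 1. Introduction

Thin-film cavities have brought collective radiative effects into the hard X-ray range, first with Mössbauer nuclei[1] and later with the L₃ white lines of Ta and W. The latter have been used for spectral control[2], control of the core-hole lifetime[3] and cavity-modified RIXS[4]. The quantum models of these experiments represent the white line by one excited level. Their optical constants come from a fluorescence spectrum and a Kramers-Kronig transform[5].

The short life of the 2p hole hides any fine structure in ordinary absorption spectra, and resonant emission offers two remedies. High energy resolution fluorescence detection (HERFD) sharpens the spectrum[6] but suffers from self-absorption. High energy resolution off-resonant spectroscopy (HEROS) avoids self-absorption[7,8] but gives up the resonant count rate. Both retain final-state broadening. Zhao et al.[9] applied both to bulk WSi₂. They found single peaks and one stripe at constant energy transfer, and concluded that the 2p-5d transition is a two-level system. Reference [4] relies on this conclusion. These observations, however, do not say how large a splitting could remain hidden or how much it would matter in a cavity.

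Several earlier studies extract more from emission spectra. Gel'mukhanov and Ågren analysed the dispersion of their centre of gravity[10]. De Groot, Krisch and Vogel separated the participating lifetimes by combining absorption and emission measurements[11]. Achkar et al. removed self-absorption with a second, non-resonant emission line[12]. Our main mathematical tool, the Schwarz-Pick lemma with its refinements[13], is classical, and it has been applied to other passive systems[14,15].

In this article we derive a sum rule that links the shape of one emission spectrum to the derivative of the complex susceptibility. We use it to obtain a necessary and sufficient two-level criterion with error bounds for cavities. We then treat unknown broadenings and many-body final states, and apply the criterion to published WSi₂ linewidths. No new measurements or simulations are reported, and the raw map of Ref. [9] has not been reanalysed.

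## 2. Theoretical background

Let $x$ be the incident photon energy and $u=E_\alpha-\hbar\omega_2$ the red shift of the emitted photon from the Lα₁ line at $E_\alpha=8397.6$ eV. Then $y=x+u$ is the energy transfer plus $E_\alpha$. The discrete and continuum Kramers-Heisenberg terms[16], Eqs. (1) and (2) of Ref. [9], combine into

$$I(x,u)=a(x)\int\frac{K(x+u-\varepsilon)}{(\varepsilon-x)^2+\gamma^2}\,d\mu(\varepsilon).\tag{1}$$

Here $\mu$ is the distribution of oscillator strength over excitation energies $\varepsilon\ge0$. It is a finite positive measure that includes the continuum. The 2p half-width is $\gamma$, and $K$ is the normalized final-state profile. The unknown factor $a(x)>0$ contains the flux and the self-absorption. The polarization is fixed, and the outgoing attenuation and kinematic factors are taken as constant over the emission window.

Unless stated otherwise, $K$ is a Lorentzian of half-width $\kappa<\gamma$. The tabulated full widths for W are 4.98 eV for the L₃ level[17] and 6.5 eV for the Lα₁ line[18]. The latter is $2(\gamma+\kappa)$, so numerical values below use $\gamma=2.5$ eV and $\kappa=0.75$ eV.

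The resonant susceptibility is proportional to

$$F(z)=\int\frac{d\mu(\varepsilon)}{\varepsilon-z},\qquad z=x+i\gamma,\tag{2}$$

and the true absorption is $A(x)=\operatorname{Im}F(z)$. Normalizing Eq. (1) at fixed $x$ removes $a(x)$ and leaves

$$P_x(y)=\int K(y-\varepsilon)\,dp_x(\varepsilon),\qquad dp_x=\frac{\gamma}{A(x)}\frac{d\mu}{|\varepsilon-z|^2},\tag{3}$$

where $p_x$ is a probability distribution. By a two-level model we mean

$$G(z)=B+\frac{C}{\varepsilon_0-z},\qquad B,\varepsilon_0\in\mathbb R,\quad C>0.\tag{4}$$

This is one lifetime-broadened line on a constant refractive background.

Single peaks do not imply Eq. (4). Take a flat band of any half-width $b$. Its HERFD cut ($u=0$, constant $a$) and its far-detuned spectrum $K*\mu$ are each the convolution of a box with an even function that decreases away from zero. Each therefore has one maximum, and the far-detuned maximum lies at a fixed energy transfer. A quantitative test is needed.

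We will use the hyperbolic distance $d$ on the upper half-plane, given by either of

$$\tanh\frac d2=\left|\frac{F_1-F_2}{F_1-\bar F_2}\right|,\qquad \cosh\frac d2=\frac{|F_1-\bar F_2|}{2\sqrt{\operatorname{Im}F_1\operatorname{Im}F_2}}.\tag{5}$$

On the unit disc, $\tanh(d/2)=|r_1-r_2|/|1-\bar r_1r_2|$. The Schwarz-Pick lemma states that holomorphic maps between these domains do not increase $d$. The function $F$ is such a map, and every model $G$ preserves $d$ exactly.

## 3. Analysis method

**Sum rule.** Give each detected photon the complex weight

$$w(u)=\frac{u+i(\gamma+\kappa)}{u-i(\gamma-\kappa)}.\tag{6}$$

Then, for every $\mu$ and every $a(x)$,

$$q(x)\equiv\frac{\int w(u)I(x,u)\,du}{\int I(x,u)\,du}=\frac{\gamma F'(z)}{\operatorname{Im}F(z)}.\tag{7}$$

To prove this, note that $w$ is bounded and holomorphic in the lower half-plane, because $\gamma>\kappa$. By the Poisson formula, its average over a Lorentzian centred at $\varepsilon-x$ is

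$$w(\varepsilon-x-i\kappa)=\frac{\varepsilon-\bar z}{\varepsilon-z}\equiv U(\varepsilon).\tag{8}$$

The final-state width has dropped out. Equation (3) now gives $q=\int U\,dp_x=(\gamma/A)\int(\varepsilon-z)^{-2}d\mu$, which is Eq. (7).

**Reconstruction.** Equation (7) reads $dF/dx=qA/\gamma$. Integrating its imaginary and real parts gives

$$\begin{aligned}A(x)&=A(x_0)\exp\left[\frac1\gamma\int_{x_0}^x\operatorname{Im}q\,dx'\right],\\ \operatorname{Re}F(z)&=\operatorname{Re}F(z_0)+\frac1\gamma\int_{x_0}^xA\operatorname{Re}q\,dx',\end{aligned}\tag{9}$$

where $z_0=x_0+i\gamma$. Absorption and dispersion thus follow, up to a scale and a real offset, from line shapes within the scanned interval. No extrapolation in incident energy is needed.

Since $\int I\,du=aA/\gamma$, the map also determines $a(x)$ up to scale. Dividing by $a(x)$ removes self-absorption from the whole map, including the HERFD cut. The thickness, composition and geometry of the sample need not be known. This resolves a limitation of HERFD noted in Ref. [9].

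**Statistical error.** The values of $w$ lie on a circle of radius $\gamma/(\gamma-\kappa)$. The mean $\hat q$ of $w$ over $N$ independent photons is therefore unbiased, with

$$\langle|\hat q-q|^2\rangle^{1/2}\le\frac{\gamma}{(\gamma-\kappa)\sqrt N}\approx\frac{1.43}{\sqrt N}.\tag{10}$$

**Instrumental errors.** For a Gaussian spectrometer response of variance $v$, replace $w$ by $\sum_{k<n}(-v/2)^kw^{(2k)}/k!$. Gaussian smoothing obeys $\partial_v=\frac12\partial_\varepsilon^2$. The average of the new weight is therefore the Taylor polynomial that extrapolates the smoothed $U$ from variance $v$ to variance 0. Since $|U^{(2n)}|\le2(2n)!/\gamma^{2n}$, the remainder obeys

$$|\delta q|\le2\,(2n-1)!!\,(v/\gamma^2)^n.\tag{11}$$

For a resolution of 1 eV (full width), the bounds are 0.058, 0.0050 and 0.0008 for $n=1,2,3$. A Gaussian incident bandwidth smooths the numerator and denominator of Eq. (7) along $x$. The same expansion corrects each, with a remainder set by its $2n$-th derivative in $x$.

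If a fraction $\lambda$ of the line lies outside the window $|u|\le u_m$, then $q=(1-\lambda)q_{\rm window}+\lambda$ to within $2\gamma\lambda/u_m$, because $|w-1|\le2\gamma/|u|$. An error $\Delta\kappa$ in the assumed $\kappa$ moves the pole in Eq. (8) and changes $q$ by at most $2|\Delta\kappa|/(\gamma-|\Delta\kappa|)$. The Lα₂ line and the detector background must be subtracted beforehand.

## 4. Results and discussion

**Two-level criterion.** Define $\eta(x)=|q(x)|$. At any one incident energy,

$$\eta\le1,\quad\text{with equality if and only if }\mu\text{ is a single line.}\tag{12}$$

Indeed, $U$ maps the real axis one-to-one into the unit circle. An average of points on that circle has modulus 1 only if they coincide.

For the flat band of Section 2 with unit weight, the band centre has $F'=-1/(b^2+\gamma^2)$ and $A=b^{-1}\arctan(b/\gamma)$. A band 5 eV wide ($b=\gamma$) thus gives $\eta=2/\pi\approx0.64$, although its HERFD and HEROS spectra have single peaks.

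The value of $\eta$ also bounds the standard deviation $\sigma$ of the excitation energies:

$$\sigma\ge\gamma\sqrt{\frac{1-\eta}{1+\eta}}.\tag{13}$$

For unit weight and finite $\sigma$, the first step of the continued-fraction expansion[19] is $-1/F=z-\bar\varepsilon+\sigma^2F_1$. Here $\bar\varepsilon$ is the mean energy and $F_1$ is the transform (2) of a probability measure. The ratio $|F'|/\operatorname{Im}F$ is unchanged by $F\to-1/F$. Using $|F_1'|\le\gamma^{-2}$ and $\operatorname{Im}F_1\le\gamma^{-1}$ gives $\eta\ge(\gamma^2-\sigma^2)/(\gamma^2+\sigma^2)$, which is Eq. (13). Two equal lines at $x\pm\sigma$, with $\sigma\le\gamma$, give equality.

The ionization continuum also lowers $\eta$. To test the white line alone, one can subtract a continuum model from the reconstructed $F$ and evaluate the right side of Eq. (7) for the remainder.

There is also a test that assumes no continuum shape. Suppose $\mu$ is one line at $\varepsilon_0$ plus a density not exceeding $\rho$. Since $\int(\varepsilon-z)^{-2}d\varepsilon=0$ over the real axis,

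$$1-\eta\le\int\left[1-\operatorname{Re}\big(\overline{U(\varepsilon_0)}\,U\big)\right]dp_x\le\frac{\pi\rho}{A(x)}.\tag{14}$$

Here $\pi\rho$ is the edge step of a flat continuum of density $\rho$. A violation of Eq. (14) excludes a single line for every continuum below that level.

**Error in a cavity.** At fixed energy and angle, the reflection amplitude $r$ of a passive multilayer is a holomorphic function of the value of $F$ in its resonant layers. Energy conservation gives $|r|\le1$ for $\operatorname{Im}F>0$. This holds for any number and thickness of layers and any coupling strength. Over all such passive responses, the largest error caused by replacing $F$ with $G$ is

$$\mathcal E\equiv\sup_r|r(F)-r(G)|=2\tanh\frac{d(F,G)}4.\tag{15}$$

To see this, put $D=|r_1-r_2|$ for the two amplitudes. Since $|r_1|^2+|r_2|^2\ge D^2/2$, the Schwarz-Pick lemma gives

$$\sinh\frac{d(F,G)}2\ge\frac{D}{\sqrt{(1-|r_1|^2)(1-|r_2|^2)}}\ge\frac{D}{1-D^2/4}.$$

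This is equivalent to $D\le2\tanh(d/4)$. A lossless one-port cavity mode has $r=-(F-F_*)/(F-\bar F_*)$, with $F_*$ set by its detuning and coupling. Choosing $F_*$ as the hyperbolic midpoint of $F$ and $G$ gives equality.

One emission spectrum controls this error at all incident energies. Let $x_0$ lie in the region of anomalous dispersion, $\operatorname{Re}q(x_0)<0$, and set

$$\eta=\eta(x_0),\qquad t=\frac{|x-x_0|}{\sqrt{(x-x_0)^2+4\gamma^2}}.$$

Write $d_x=d(F(z),G(z))$. There is a two-level model for which, at every $x$,

$$d_x\le\ln\left[1+\frac{2(1-\eta)t}{(1-t)^2}\right].\tag{16}$$

Conversely, every two-level model satisfies

$$d_{x_0}+d_x\ge-\ln\left[1-\frac{2(1-\eta)t}{(1+t)^2}\right].\tag{17}$$

For the proof we may take $\eta<1$. Choose $\varepsilon_0$ so that $U(\varepsilon_0)=q/|q|$ at $x_0$, and choose $B$ and $C$ so that $G(z_0)=F(z_0)$. By Eq. (7), $G^{-1}\circ F$ fixes $z_0$ and has derivative $\eta$ there.

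In the coordinate $\zeta=(z-z_0)/(z-\bar z_0)$, for which $|\zeta|=t$, this map takes the form $\zeta g(\zeta)$ with $|g|<1$ and $g(0)=\eta$. The Schwarz lemma gives $g=(\eta+\xi)/(1+\eta\xi)$ with $|\xi|\le t$. Hence

$$\tanh\frac{d_x}2=t\left|\frac{1-g}{1-t^2g}\right|=t\left|\frac{(1-\eta)(1-\xi)}{1-\eta t^2+(\eta-t^2)\xi}\right|.$$

The last fraction maps $|\xi|\le t$ onto a disc symmetric about the real axis, and it is positive and decreasing on $[-t,t]$. Its modulus is therefore largest at $\xi=-t$. This gives $\tanh(d_x/2)\le(1-\eta)t/[1-(1+\eta)t+t^2]$, which rearranges to Eq. (16).

The bound is sharp for every $\eta$ and $t$. Equality holds when $\xi$ is a suitable rotation of $\zeta$. Then $F$ is rational of degree two and, for all but at most one choice of $\varepsilon_0$, describes a doublet on a real background.

For Eq. (17), we have $|g|\le(\eta+t)/(1+\eta t)$, so that

$$e^{d(F(z_0),F(z))}\le\frac{1+2\eta t+t^2}{1-t^2},\qquad e^{d(z_0,z)}=\frac{1+t}{1-t}.$$

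Every two-level model preserves $d$, so the triangle inequality gives

$$d_{x_0}+d_x\ge d(z_0,z)-d(F(z_0),F(z)).\tag{18}$$

Substitution yields Eq. (17).

Let $\mathcal E_*$ be the error of the best two-level model, taken in the worst cavity and at the worst energy within the natural line $|x-x_0|\le\gamma$. Equations (15)-(17) with $t=1/\sqrt5$ give

$$0.10\,(1-\eta)\le\mathcal E_*\le1.47\,(1-\eta).\tag{19}$$

Thus $1-\eta$ is, within fixed constants, the error of the two-level description. For example, $\eta=0.99$ guarantees reflection amplitudes correct to 0.015 across the line in every passive cavity.

**Smallest detectable splitting.** Two equal lines at $x\pm s$, with $s\le\gamma$, give $1-\eta=2s^2/(\gamma^2+s^2)$. By Eq. (10), a splitting of order $N^{-1/4}$ is detectable. For $N=10^6$, the deficit reaches three times the bound (10) at $2s\approx0.23$ eV, compared with a final-state width of 1.5 eV. This figure is purely statistical. Reaching it requires the instrumental errors of Section 3 to be equally small.

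No analysis has a better exponent when $a(x)$ is unknown, because the count rates then carry no information. Measure $x$ from the doublet centre. The two lines have weights $(1\pm\beta)/2$ in $p_x$, where $\beta=2xs/(x^2+s^2+\gamma^2)$ and $|\beta|\le s/\gamma$. For a Lorentzian,

$$\int\frac{K(y-s_1)K(y-s_2)}{K(y)}\,dy=1+\frac{2s_1s_2}{(s_1-s_2)^2+4\kappa^2}.$$

It follows that, at every incident energy,

$$\int\frac{(P_x-K)^2}{K}\,dy=\frac{(1+\beta^2)s^2}{4\kappa^2}-\frac{(1-\beta^2)s^2}{4(\kappa^2+s^2)}\le s^4\left(\frac1{4\kappa^4}+\frac1{2\kappa^2\gamma^2}\right).\tag{20}$$

This quantity bounds the relative entropy per photon between the doublet and a single line. By Pinsker's inequality, no test can distinguish them when $Ns^4\to0$.

**Unknown broadenings.** Equation (6) uses known widths, but the map itself determines them. Let $K$ be any probability distribution convolved with a Lorentzian of any positive width. This allows satellites, Lα₂ and an asymmetric spectrometer response. Let $\mu$ have a finite mean.

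*Suppose two sets $(\mu,\gamma,K,a)$ and $(\tilde\mu,\tilde\gamma,\tilde K,\tilde a)$ give the same map (1) on an open region. Then either both measures are single lines, or the sets coincide up to a constant factor exchanged between $\mu$ and $a$.*

Normalize both measures to unit weight. The ratio of the intensities at $(x,y)$ and $(x,y_0)$ is independent of $a$ and real analytic on the whole plane. The region therefore fixes $P_x(y)$ for all real $x$ and $y$.

For $x<0$, write $x^2/|\varepsilon-z|^2=1+h_x(\varepsilon)/x$. Then $|h_x|\le2\varepsilon+\gamma^2/|x|$, and $h_x\to2\varepsilon$ as $x\to-\infty$. With $\hat\mu(\tau)=\int e^{i\tau\varepsilon}d\mu$, dominated convergence gives $\hat P_{-\infty}=\hat K\hat\mu$ and, for small $\tau$,

$$\lim_{x\to-\infty}x\left[\frac{\hat P_x(\tau)}{\hat P_{-\infty}(\tau)}-1\right]=-2i\frac{d}{d\tau}\ln\left[e^{-i\tau\bar\varepsilon}\hat\mu(\tau)\right].\tag{21}$$

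Neither $K$ nor $\gamma$ appears on the right. The transform of a measure on a half-line is holomorphic in a half-plane and continuous up to the real axis, so its values on an interval determine it. Hence $\tilde\mu$ is $\mu$ shifted by some $c$. This settles the single-line case.

Near $\tau=0$ we also have $\hat p_x=\hat\mu\hat P_x/\hat P_{-\infty}$, so $\tilde p_x$ is $p_x$ shifted by the same $c$. By Eq. (3), the ratio

$$\frac{(\varepsilon-x)^2+\gamma^2}{(\varepsilon+c-x)^2+\tilde\gamma^2}$$

is then independent of $\varepsilon$ on the support of $\mu$. Take two support points $\varepsilon_1\ne\varepsilon_2$ and cross-multiply. Comparing the roots in $x$ in the upper half-plane gives

$$\{\varepsilon_1+i\gamma,\ \varepsilon_2+c+i\tilde\gamma\}=\{\varepsilon_2+i\gamma,\ \varepsilon_1+c+i\tilde\gamma\}.$$

This forces $c=0$ and $\tilde\gamma=\gamma$. Since $\hat\mu$ vanishes on no interval, $\hat P_{-\infty}$ fixes $K$, and Eq. (1) then fixes $a$ over the scanned energies.

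This uniqueness result concerns exact data and a monochromatic beam. It uses analytic continuation and does not imply stability against noise. The stable procedure is that of Section 3.

**Many-body final states.** Equation (1) treats the 5d electron as a spectator during emission. To relax this, let $H$ be any intermediate-state Hamiltonian, with $\mu$ the spectral measure of the dipole-excited state $\phi$. Let $\psi_x$ be the normalized vector $(H-z)^{-1}\phi$, and let $H_f$ be any final-state Hamiltonian, shifted by $E_\alpha$.

We assume that the intermediate states share the width $\gamma$ and the same yield into the detected line, so that the emission operator can be normalized to $T^\dagger T=1$. Including all interference terms,

$$P_x(y)=\langle T\psi_x|K(y-H_f)|T\psi_x\rangle.$$

Let $O=\int\sqrt{P_{x_0}P_x}\,dy$ be the overlap of two normalized energy-transfer spectra. For any $K$ and $H_f$, every two-level model has, at one of the two energies,

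$$\mathcal E\ge2\,\frac{1-\sqrt O}{1+\sqrt O}.\tag{22}$$

The operators $T^\dagger K(y-H_f)T$ are positive and integrate to 1, so the Cauchy-Schwarz inequality gives $O\ge|\langle\psi_{x_0}|\psi_x\rangle|$. The resolvent identity and Eq. (5) give

$$|\langle\psi_{x_0}|\psi_x\rangle|=\frac{\gamma\,|F(z)-\overline{F(z_0)}|}{|z-\bar z_0|\sqrt{A(x)A(x_0)}}=\frac{\cosh[d(F(z_0),F(z))/2]}{\cosh[d(z_0,z)/2]}.$$

Since $\cosh\alpha/\cosh\alpha'\ge e^{\alpha-\alpha'}$ for $0\le\alpha\le\alpha'$, Eq. (18) yields $d_{x_0}+d_x\ge2\ln(1/O)$. Equation (15) then gives Eq. (22). Evaluating this bound requires no linewidths.

For Lorentzian $K$, the measured average of $w$ is $\langle T\psi_x|U(H_f)|T\psi_x\rangle$. If $\|H_fT-TH\|\le V$, it differs from $\gamma F'/A$ by at most $2V/\gamma$, because

$$U(H_f)T-TU(H)=2i\gamma\,(H_f-z)^{-1}(TH-H_fT)(H-z)^{-1}.$$

Some such condition is unavoidable for certifying a single line. If $H_f$ is a constant, every $\mu$ gives a perfect stripe.

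**The white line of WSi₂.** Reference [3] fitted the white line by a Lorentzian on an edge step and obtained a half-width $W=3.6$ eV without cavity effects. Reference [9] quotes 7.2 eV as the natural linewidth. This exceeds the tabulated width of the entire Lα₁ line, $2(\gamma+\kappa)=6.5$ eV, so it cannot be $2\gamma$.

The excess bounds $\eta$ without assuming a Lorentzian shape. Let $\mu$ now describe the white line alone. Suppose its absorption peaks at $x_0$ and falls to one half at $x_0\pm W$. Put $m=W^2/\gamma^2$, $\nu=(\varepsilon-x_0)^2/\gamma^2$ and $\Delta=(\nu+1+m)^2-4m\nu$. Equation (3) gives

$$\frac12=\frac{A(x_0+W)+A(x_0-W)}{2A(x_0)}=\int\frac{(\nu+1)(\nu+1+m)}{\Delta}\,dp_{x_0}.$$

Subtracting $1/(1+m)$ and using $1+\operatorname{Re}U=2\nu/(\nu+1)$, we obtain

$$\int(1+\operatorname{Re}U)\,R\,dp_{x_0}=\frac{m-1}m,\qquad R=\frac{(\nu+1)(\nu+m+5)}{\Delta}.\tag{23}$$

We have $R\le M\equiv(m+4)\big(1+\sqrt{1+1/m}\big)/4$, because the quadratic $M\Delta-(\nu+1)(\nu+m+5)$ has a positive leading coefficient and zero discriminant. For $1.9\le m\le2.1$, comparing coefficients also gives $R\ge0.73$.

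At an absorption maximum $q$ is real, by Eq. (9). The lower bound on $R$ gives $1+q<0.72$, so $q=-\eta$. The upper bound then gives

$$\eta\le1-\frac{m-1}{mM}.\tag{24}$$

For $W=3.6$ eV and $\gamma=2.5$ eV, we find $m=2.07$ and $M=3.37$. Equations (24) and (13) give

$$\eta\le0.85,\qquad\sigma\ge0.7\ \text{eV}.\tag{25}$$

Attributing 0.3 eV of the full width to the monochromator changes the first bound to 0.86. If the line is exactly Lorentzian, $\eta=\gamma/W\approx0.69$.

Equation (25) depends on the tabulated lifetime and on the published fit, including its continuum subtraction. With those inputs, the white line is a band or an unresolved multiplet. A Lorentzian of fitted width can still describe its linear response, but that width is then not the core-hole decay rate. Applying Eqs. (7) and (9) to the existing map of Ref. [9] would test this conclusion independently of the thin-film fit.

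## 5. Summary and Prospect

Within the Kramers-Heisenberg model of core-to-core RIXS, one weighted average of an emission spectrum equals $\gamma F'/\operatorname{Im}F$. Its modulus gives a necessary and sufficient two-level criterion and fixes the worst-case cavity error within explicit constants. Its energy dependence gives absorption and dispersion free of self-absorption, at resonant count rates. Its sensitivity to splittings has the optimal photon-number exponent. Exact maps determine the unoccupied spectrum even with unknown broadenings, and the overlap bound (22) holds beyond the spectator approximation.

For WSi₂, published linewidths indicate a spread of at least 0.7 eV in the excitation energies. The remaining steps are to evaluate $q(x)$ on measured maps and to estimate the multiplet parameter $V$. The same analysis could then rank Ta, W and Pt compounds as two-level media before any cavity is grown.
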